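\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\def\p{\partial}
\def\g{\gamma}
\def\d{\delta}
\def\f{\varphi}
\def\F{\Phi}
\def\hw{\hat{w}}
\def\cA{{\mathcal A}}
\def\bg{{\bf g}}
\def\bh{{\bf h}}
\def\C{{\mathbb C}}
\def\ad{{\rm ad}\,}
\def\Ad{{\rm Ad}\,}
\def\End{{\rm End}\,}
\def\Lie{{\rm Lie}}
\def\res{{\rm res}}
\centerline{{\bf All symmetries of the Zakharov-Shabat hierarchy on a curve,}}
\centerline{{\bf String equations and Isomonodromy}}

\vspace{.4in}
The purpose of this paper is a proof of the following assertion:
{\em Every symmetry of a Zakharov-Shabat (ZS) system is obtained by dressing a
first order differential operator. This is so on a curve of any genus, with
variable poles and moduli, and even when the system consists of a single flow.
A solution is isomonodromic exactly when it is fixed by a symmetry that moves
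the spectral parameter.}

The exact statement is the Theorem of Sect.~4, with its corollaries. The only
hypothesis is that the generator of one flow has an eigenvalue with a pole. We
also treat finite transformations and show that one flow determines the curve,
its marked points and the Lie algebra.

Dickey [1] constructed symmetries of the rational ZS hierarchy [2] that move the
poles. He proved that they commute and are compatible with the string equation,
and so obtained the isomonodromy equations of [3]. His symmetries are of the
Orlov-Shulman type [4]. Virasoro symmetries were later constructed for many other
hierarchies, see [5], [6]. Flows as vector fields on a homogeneous space were
studied in [7], and zero curvature and isomonodromy equations on curves in [8],
[9]. The constructions of our Sects.~1 and 2 are a version of these known ones.
What is new is the converse: there are no other symmetries. The completeness
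results for such nonlocal symmetries that we know of concern particular
equations, as in [10], where the symmetries are also required to be polynomial.
Here the dependence on the times and on the dressing variables is arbitrary
meromorphic, and the generators of the flows need not be diagonal, regular or
semisimple.

The main step is the determination of all recursion operators. Demskoi and
Sokolov [11] found that the quasilocal recursion operators of two elliptic
equations form the ring of functions on an elliptic curve, and they proposed this
ring as an invariant way to attach a curve to an equation. We use their idea.
Another invariant which detects the curve for some scalar equations is due to
Igonin [12]. The splitting in Sect.~3 is a variant of that of Drinfeld and
Sokolov [13].\\

{\bf 1. Definition of a ZS system.}\\

Let $G$ be a connected complex simple algebraic group of matrices, and $\bg$ its
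Lie algebra with the Killing form $(\,,\,)$. There will be three kinds of
variables: {\em parameters} $s_1,s_2,\dots$ (possibly none), {\em times}
$t_1,\dots,t_m$ with $m\geq1$, and {\em field variables}, defined below. We
consider germs of meromorphic functions at an arbitrary fixed base point, each
germ depending on finitely many variables. The germs depending on $s$ form a field
$K_0$, those depending on $s,t$ a field $K$, and all germs a field $F$. A vector
field is a sum $\sum V^y\p/\p y$ over all variables $y$, possibly infinite, with
$V^y\in F$. It is {\em vertical} if it annihilates $K$.

Let $\Sigma$ be a smooth, projective, geometrically connected curve over $K_0$,
i.e., a compact Riemann surface depending on $s$. Fix distinct $K_0$-points
$a_1,\dots,a_N,b$ with $N\geq1$, and rational functions $z_1,\dots,z_N,\zeta$ that
are local parameters at them. We write $z$ for the collection $(z_k)$. Let $\cA$
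be the ring of rational functions on $\Sigma$ with poles only at the $a_k$, and
$\cA^0$ the ideal of those vanishing at $b$. Put $\cA_F=F\otimes_{K_0}\cA$, and
so on. Let
$$L=\bigoplus_k\bg\otimes F((z_k)),\qquad L^+=\bigoplus_k\bg\otimes F[[z_k]],
\qquad L^-=\bg\otimes\cA_F^0,$$
where $L^-$ is embedded into $L$ by Laurent expansions. A subscript, as in $L_K$,
indicates a smaller field of coefficients. Vector fields act on series
coefficientwise.

The dressing series is $\hw=\g(u)\sigma$. Here $\sigma=(\sigma_k)$, and
$\sigma_k\in G(\C[[z_k]])$ is a variable jet. The factor $\g=(\g_k)$ is a given
collection of $G$-valued Laurent series whose coefficients are functions of $s$
and of $u=(u_1,\dots,u_r)$. The field variables are $u$ and the coordinates of the
finite order jets of $\sigma$. We require that
$$L=L^-\oplus\g L^+\g^{-1}\oplus\bigoplus_{j=1}^rF\,\frac{\p\g}{\p u_j}\g^{-1},
\eqno{(1)}$$
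the last sum being $r$-dimensional. Geometrically, $\g(u)$ are the transition
functions of a local universal family of $G$-bundles with a trivialized fibre at
$b$.

On the sphere one can take $r=0$, $\g=1$. In general, $L^-\cap L^+=0$, and
$L^-+L^+$ has a finite codimension by the Riemann-Roch theorem. Choose a basis
$X_j$ of a complement among the root vectors multiplied by powers of the $z_k$, and
put $\g=\exp(u_1X_1)\cdots\exp(u_rX_r)$. Then (1) holds, since it is the
non-vanishing of a finite determinant and it holds at $u=0$.

For a vertical field $V$ put $Z_V=V\hw\cdot\hw^{-1}$. Condition (1) can be
restated as follows.\\

{\bf Lemma 1.} {\sl The map $V\mapsto Z_V$ identifies the vertical fields with
$L/L^-$.}\\

For $X\in L^+_{K_0}$, let $\d_X$ be the vertical field with $\d_Xu=0$ and
$\d_X\sigma=\sigma X$, so that $\d_X\hw=\hw X$. The following remark will be used
constantly:

\smallskip
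$(*)$ {\sl a finite subset of $F$ is annihilated by all $\d_X$ with
$X\in z^nL^+_{K_0}$, if $n$ is large.}
\smallskip

\noindent It applies to a rational function or differential on $\Sigma$ with
coefficients in $F$, since this involves only finitely many elements of $F$.

Let $\theta$ be a derivation of $\cA_K$ which acts on $K$ as a vector field, and
let $V$ be a vector field equal to $\theta$ on $K$. Put
$$\theta_V=V+\theta(z_k)\,\p/\p z_k\quad\mbox{on }F((z_k)).$$
On $\cA_K$ this is $\theta$, because the two derivations agree on $K(z_k)$.
Hence $\theta_V$ preserves $\cA_F$.\\

{\bf Definition.} {\sl A triple $(\theta,Y,c)$ consists of a derivation $\theta$
as above which preserves $\cA^0_K$, an element $Y\in L_K$, and an element
$c\in\bg\otimes K$. The commutator of two triples is given by the commutators of
the corresponding operators $\theta-Y$ and $\theta-c$.}\\

{\bf Proposition 1.} {\sl For every triple there is a unique vector field $V$,
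equal to $\theta$ on $K$, such that
$$\hw(\theta_V-Y)\hw^{-1}=\theta_V-U,\qquad U\in c+L^-.\eqno{(2)}$$
The map $(\theta,Y,c)\mapsto V$, called dressing, is an injective homomorphism of
Lie algebras.}\\

{\em Proof.} We have $U=\theta_V\hw\cdot\hw^{-1}+\hw Y\hw^{-1}$. Adding a vertical
field $V_1$ to $V$ adds $Z_{V_1}$ to $U$, so existence and uniqueness follow from
Lemma 1. The operator $\theta_V$ preserves $L^-$, and $L^-$ is an ideal in
$\bg\otimes\cA_F$. Therefore the commutator of two relations (2) is the relation
(2) for the commutator of the triples and the commutator of the fields.

Let $V=0$. Then $\theta=v\,\p/\p z_k$ at $a_k$, with $v\in K((z_k))$. For
$x\in\bg$ and $X=z_k^nx$ with a large $n$, $(*)$ gives
$$0=\hw^{-1}(\d_XU)\hw=\theta X+[X,Y]=z_k^n\,(nvz_k^{-1}x+[x,Y_k]).$$
Since $n$ and $x$ can vary, $v=0$ and $Y_k=0$. Then $U=0$ and $c=0$. $\Box$\\

{\bf Definition.} {\sl Let $h_1,\dots,h_m\in L_{K_0}$ commute. The ZS system is
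the set of vector fields $\p_i$ dressing the triples $(\p/\p t_i,h_i,0)$:}
$$\p_i\hw=B_i\hw-\hw h_i,\qquad B_i\in L^-.\eqno{(3)}$$

By Proposition 1 the $\p_i$ commute, and so do the operators $\p_i-B_i$. We write
$\p,h,B$ for $\p_1,h_1,B_1$, and from now on we assume that

\smallskip
{\sl $h$ is irregular: at some $a_k$, some eigenvalue of $\ad h$ has a pole.}
\smallskip

\noindent The eigenvalues are Puiseux series. Some such assumption is needed: if
all $h_i\in L^+$, then $B_i=0$, all coefficients of $\sigma\exp\sum t_ih_i$ are
first integrals, and a symmetry can be multiplied by any of them.\\

{\bf Remark.} The hierarchy of [1] corresponds to the sphere with $b=\infty$,
$s=(a_1,\dots,a_N)$, $z_k=z-a_k$ (here $z$ is the global coordinate), and
generators $E_\alpha z_k^{-l}$, where $E_\alpha$ are the diagonal matrix units.
It has infinitely many times. A symmetry of it gives a symmetry of each
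truncation, where all but finitely many times are zero, so our results apply. The
group there is $GL_n$, which makes no essential difference. Write $\hw_k$ as a
scalar series times a series with determinant 1. The logarithm of the scalar
factor, minus a known linear function of $t$, is constant along the flows. Its
coefficients can be included among the parameters $s$, and we are left with
$G=SL_n$.\\

{\bf 2. Additional symmetries and string equation.}\\

{\bf Definition.} {\sl A symmetry is a vector field $V$ such that $Vt_i=0$ and
$[V,\p_i]=0$ for all $i$.}\\

As in [1], a symmetry acts on the whole dressing series and may move the
parameters. Let $\Theta$ be the Lie algebra of derivations of $\cA$ that act on
$K_0$ as vector fields and preserve $\cA^0$. We extend them to $\cA_K$ by
$\theta t_i=0$. The elements of $\Theta$ annihilating $K_0$ are the vector fields
on $\Sigma$ which have poles only at the $a_k$ and vanish at $b$. They form a
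Krichever-Novikov algebra.

The curve without the points $a_k$ is smooth and affine. Hence every vector field
on the parameters extends to a derivation of $\cA$, and the extension can be
corrected by a vector field along the curve with any given 1-jet at $b$. In
particular, $\p/\p s_j$ has a lift $\theta_j\in\Theta$ with
$\theta_j(\zeta)=O(\zeta^2)$.\\

{\bf Proposition 2.} {\sl The dressing of a triple with $\theta t_i=0$ is a
symmetry if and only if $\theta\in\Theta$, $c\in\bg\otimes K_0$, and}
$$\p Y/\p t_i-[h_i,Y]=\theta h_i,\qquad i=1,\dots,m.\eqno{(4)}$$

{\em Proof.} These conditions say that the triple commutes with all
$(\p/\p t_i,h_i,0)$. $\Box$\\

Equation (4) is easily solved when all $h_i$ belong to a Cartan subalgebra $\bh$ of
$L_\C$. This subalgebra need not be split, so ramified singularities are allowed.
Take a regular $h_0\in\bh$ and choose $\rho\in L_\C$ with
$\p_zh_0-[\rho,h_0]\in\bh$. Then $\dot y=\p_zy-[\rho,y]$ belongs to $\bh$ for every
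$y\in\bh$, as one sees by differentiating $[y,h_0]=0$. Fix $\lambda\in\bh$ and put
$$Q=\rho+\lambda+\sum_it_i\dot h_i,\qquad
M=\p_z\hw\cdot\hw^{-1}+\hw Q\hw^{-1}.$$
For $\theta\in\Theta$, let $V_\theta$ be the dressing of $(\theta,\theta(z)Q,0)$.
Let $J\subset\Theta$ consist of the vector fields along the curve that vanish at
least twice at $b$.\\

{\bf Definition.} {\sl The string equation is the system $V_\theta=0$,
$\theta\in J$.}\\

By (2), it means that $\theta(z)M\in L^-$ for all $\theta\in J$. In other words,
the $M_kdz_k$ are expansions of one differential on $\Sigma$, which has, apart from
the $a_k$, at most a simple pole at $b$.\\

{\bf Proposition 3.} {\sl The fields $V_\theta$ are symmetries, and
$[V_\theta,V_{\theta'}]=V_{[\theta,\theta']}$. The fields $\p_i$ and $V_{\theta_j}$
preserve the string equation and commute on its solutions.}\\

{\em Proof.} The operator $\theta-\theta(z)Q$ is the sum of $\theta(z)(\p_z-Q)$ and
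of a coefficientwise derivative with respect to $s$. The latter annihilates $Q$
and $h_i$, while $\p_z-Q$ commutes with $\p/\p t_i-h_i$. Thus the first assertion
follows from Proposition 1. The second follows from the first, since
$[\theta_j,J]\subset J$ and $[\theta_j,\theta_l]\in J$. $\Box$\\

On the sphere, take $\theta_k=\p/\p a_k$ at fixed $z$. For $\theta_k$ and for
$\p_z$, the matrix $U$ in (2) is $-M_k^-$ and $\sum M_k^-$ respectively, the minus
denoting the principal part. These derivations commute, and we recover the theorem
of [1]. (Only the injectivity in Proposition 1 used the simplicity of $G$, so this
applies to $GL_n$ directly.)\\

{\bf 3. Recursion operators.}\\

Let $d$ be the differential with respect to the field variables, so that $dp=0$
means $p\in K$. Let $\Omega$ be the $F$-space of finite sums $\sum p\,dq$. A vector
field $V$ preserving $K$ acts on $\Omega$ by the Lie derivative,
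$\Lie_V(p\,dq)=V(p)\,dq+p\,d(Vq)$.

For a $\bg$-valued rational differential $\F$ on $\Sigma$ with coefficients in $F$,
and for $Z\in L$, put $\langle\F,Z\rangle=\sum_k\res_{a_k}(\F,Z)$. By Lemma 1,
$\Omega$ is the space of linear functionals on $L$ that vanish on $L^-+z^nL^+$ for
some $n$. Serre duality now gives:

\smallskip
{\sl $\Omega$ is the space of those $\F$ which, apart from the $a_k$, have at most a
simple pole at $b$. The value of $\F$ on a vertical field $V$ is
$\langle\F,Z_V\rangle$.}
\smallskip

\noindent Put $\nabla_i=\p_i-\ad B_i$ and $\nabla=\nabla_1$. For a vertical $V$,
Eq.~(3) yields
$$Z_{[\p_i,V]}=\nabla_iZ_V-VB_i.\eqno{(5)}$$
As $VB_i\in L^-$, the Lie derivative along $\p_i$ acts on $\Omega$ as $\nabla_i$.\\

{\bf Definition.} {\sl A recursion operator is an $F$-linear map
$R:\Omega\to\Omega$ commuting with the Lie derivatives along all $\p_i$.}\\

Multiplication by an element of $\cA$ is an example. We need three lemmas to show
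that there are no others.

A set of Laurent series will be called {\em bounded} if the orders of their poles
are bounded. Let $H$ be a square matrix over $K_0((z_k))$. By Hensel's lemma, its
characteristic polynomial is the product of two factors, one having the roots with
poles and the other the roots without poles. Accordingly, the space of columns over
$F((z_k))$ splits as $E\oplus E'$. The projector $\pi$ onto $E$ has coefficients in
$K_0$. Put $D=\p-H$.\\

{\bf Lemma 2.} {\sl (i) $D$ is invertible on $E$. Its inverse preserves boundedness
and the property of having coefficients in $K$.

(ii) If $e\in E$ and the sequence $D^ne$, $n\geq0$, is bounded, then $e=0$.

(iii) If $e\in E'$, then this sequence is bounded.}\\

{\em Proof.} The operator $\p$ commutes with $H$ and does not raise the order of a
pole. By the Cayley-Hamilton theorem, the matrices $H^n$ are bounded on $E'$, and
$H^{-n}\to0$ on $E$ in the $z_k$-adic sense. The first fact gives (iii). By the
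second, the expansion of
$$D^{-n}=(-H)^{-n}(1-H^{-1}\p)^{-n}$$
in powers of $H^{-1}\p$ converges on $E$, which gives (i). It also shows that
$D^{-n}\to0$ uniformly on bounded sets. As $e=D^{-n}(D^ne)$, we get (ii). $\Box$\\

Apply this to $H=\ad h$ at every $a_k$, so that $L=E\oplus E'$. The irregularity of
$h$ means that $E\neq0$. Embed $\Omega$ into $L$ by
$$\F\mapsto\f=\hw^{-1}(\F/dz)\,\hw,$$
and call the image $\hat\Omega$. By the Riemann-Roch theorem, a bounded subset of
$\hat\Omega$ spans a finite-dimensional space over $F$, and
$\hat\Omega+z^{-n}L^+=L$ for some $n$.

Under this embedding $\nabla$ becomes $D$, and the coefficientwise action of $\d_X$
on $\F$ becomes $D_X=\d_X+\ad X$. By $(*)$, a given element of $\hat\Omega$ is
annihilated by $D_X$ whenever $X$ vanishes to a high enough order. The field $\d_X$
is the dressing of $(0,-X,0)$. Hence Proposition 1 gives $[\p,\d_X]=-\d_{HX}$ and
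$$[D,D_X]=-D_{HX},\qquad\mbox{if }X,\ HX\in L^+_{K_0}.\eqno{(6)}$$

{\bf Lemma 3.} {\sl If $\f\in\hat\Omega$ and the sequence $\pi D^n\f$ is bounded,
then $\f=0$.}\\

{\em Proof.} By Lemma 2(ii), $\pi\f=0$. Choose $k$ with $E_k\neq0$. For $X=z_k^nx$
with $x\in\bg$ and a large $n$, we have $\d_X\f=-[X,\f]$. Apply such fields
repeatedly to the equality $\pi\f=0$. We find that $\pi$ annihilates all the
elements $[x_1,[x_2,\dots[x_l,\f_k]\dots]]$. If $\f\neq0$, then $\f_k\neq0$, because
$\F$ is rational. Since $\bg$ is simple, these elements then span
$\bg\otimes F((z_k))$ over $F((z_k))$. This contradicts $E_k\neq0$. $\Box$\\

{\bf Lemma 4.} {\sl (i) If $p\in F$ and $\p p=0$, then $p\in K$. If all $\p_ip=0$,
then $p\in K_0$.

(ii) Let $H$ be any square matrix over $K_0((z_k))$, and $y$ a column over
$F((z_k))$. If $\p y-Hy$ has coefficients in $K$, then so has $y$.

(iii) Let $W$ be a finite-dimensional representation of $G$. If
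$\Psi\in W\otimes F(\Sigma)$ satisfies $\p\Psi=B\Psi$, then $\Psi$ takes values in
the $G$-invariants.}\\

{\em Proof.} We start with (ii). For the $E$-component of $y$ this is Lemma 2(i).
On $E'$ the powers of $H$ are bounded, so there is a basis over $K_0((z_k))$ in
which $H$ has no pole. Write the $E'$-component in this basis as $\sum y_nz_k^n$,
and suppose that $y_n$ is the first coefficient with $dy_n\neq0$. Then
$\p y_n-H(0)y_n$ has entries in $K$, whence $\nabla dy_n=H(0)\,dy_n$. The entries of
$dy_n$ thus span a finite-dimensional $\nabla$-invariant subspace of $\Omega$. By
Lemma 3 it is zero, a contradiction.

Assertion (i) follows from the case $H=0$.

In (iii), the series $y=\hw_1^{-1}\Psi$ at $a_1$ satisfies $\p y=hy$, so it has
coefficients in $K$. Therefore $0=\d_Xy=-Xy$ for $X=z_1^nx$ with a large $n$ and any
$x\in\bg$. Hence $y$ is invariant, and $\Psi=y$. $\Box$\\

{\bf Proposition 4.} {\sl Every recursion operator is the multiplication by an
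element of $\cA$.}\\

{\em Proof.} We regard $R$ as an operator on $\hat\Omega$. It commutes with $D$.
Being $F$-linear, it takes bounded sets to bounded sets. The main task is to show
that $R$ commutes with every $f\in\cA$.

1) Choose $\f_j\in\hat\Omega$, $j\geq0$, so that the sequence $\f_j-z^{-j}h$ is
bounded, and put $\psi_j=R\f_j$. Since $D(z^{-j}h)=0$, the sequence $D\f_j$ is
bounded. Then so is $D\psi_j=RD\f_j$. By Lemma 2(i), the sequence $\pi\psi_j$ is
bounded.

2) The operators $C_X=[D_X,R]$ are $F$-linear. All $D\f_j$ lie in one
finite-dimensional space. Hence there is $n\geq0$ such that $C_XD\f_j=0$ for all $j$
and all $X\in z^nL^+_{K_0}$. Call $X\in E_{K_0}$ {\em small} if all the elements
$X_l=H^{-l}X$, $l\geq0$, belong to $z^nL^+$. Since $H^{-l}\to0$, every element of
$E_{K_0}$ vanishing to a sufficiently high order is small. We claim that
$$RD_X\f_j=D_X\psi_j\qquad\mbox{for all small $X$ and all $j$}.\eqno{(7)}$$
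Indeed, (6) gives $[D,C_{X_{l+1}}]=-C_{X_l}$, and therefore
$C_{X_l}\f_j=-DC_{X_{l+1}}\f_j$. Iterating, we obtain
$$C_X\f_j=(-D)^lC_{X_l}\f_j.$$
For a fixed $j$ and a large $l$, the operator $D_{X_l}$ annihilates both $\f_j$ and
$\psi_j$. The right-hand side is then zero, which proves (7).

3) Fix $f\in\cA$ and put $R'=Rf-fR$. This operator is $F$-linear and commutes with
$D$. Let both $X$ and $fX$ be small, and consider
$$\varepsilon_X=fD_X-D_{fX}=f\d_X-\d_{fX}.$$
The first expression shows that $\varepsilon_X$ preserves $\hat\Omega$. The second
shows that it commutes with $\pi$, annihilates $z^{-j}h$, and raises the order of a
pole by at most a number independent of $X$. From (7),
$$\pi R'D_X\f_j=\pi R\,\varepsilon_X\f_j-\varepsilon_X\pi\psi_j.$$
Here $\varepsilon_X\f_j=\varepsilon_X(\f_j-z^{-j}h)$. By step 1, both terms are
bounded uniformly in $X$ and $j$. Let $P$ be the $F$-span of all these $D_X\f_j$. We
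have shown that the set $\pi R'P$ is bounded.

4) Next,
$$D_X\f_j=-z^{-j}HX+D_X(\f_j-z^{-j}h),$$
and the last term is bounded uniformly in $X$ and $j$. The first term can be made
equal to any given $e\in E_{K_0}$: take $X=-z^jH^{-1}e$ with a large $j$. Moreover,
every element of $E$ is, modulo $L^+$, a finite $F$-linear combination of elements of
$E_{K_0}$. Consequently $E\subset P+z^{-n_0}L^+$ for some $n_0$.

Now let $\f\in\hat\Omega$ be arbitrary. The $E'$-components of the $D^l\f$ are bounded
by Lemma 2(iii). So we can write $D^l\f=p_l+q_l$, where $p_l\in P$ and $q_l$ is a
bounded sequence in $\hat\Omega$. The sequence
$$\pi D^lR'\f=\pi R'p_l+\pi R'q_l$$
is then bounded, and Lemma 3 gives $R'\f=0$.

5) Thus $R$ is $\cA_F$-linear, and it acts on $\Omega$ as a matrix from
$\End\bg\otimes\cA_F$. This matrix satisfies $\p_iR=[\ad B_i,R]$. By Lemma 4(iii) and
Schur's lemma, it is a scalar. Then all $\p_iR=0$, and Lemma 4(i) shows that
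$R\in\cA$. $\Box$\\

{\bf 4. Toward the completeness theorem.}\\

One more lemma is needed, to control the point $b$. A subscript $\zeta$ denotes the
derivative with respect to the local parameter there.\\

{\bf Lemma 5.} {\sl If $x\in\bg$ and $x\neq0$, there is no $p\in F$ with
$\p p=(x,B_\zeta(b))$.}\\

{\em Proof.} Take a scalar differential $\eta_0$ over $K_0$ with the leading term
$\zeta^{-2}d\zeta$ at $b$ and with other poles only at the $a_k$. The functional
$V\mapsto\langle x\eta_0,Z_V\rangle$ on vertical fields is an element $\F_1$ of
$\Omega$. The difference $\F=x\eta_0-\F_1$ has a double pole at $b$, and
$$\langle\F,Z_V\rangle=0\ \mbox{ for vertical }V,\qquad
\langle\F,Z\rangle=-(x,Z_\zeta(b))\ \mbox{ for }Z\in L^-.$$
The second equality is the residue theorem. Since $B(b)=0$, we have
$\nabla\F\in\Omega$. By (5),
$$\langle\nabla\F,Z_V\rangle=-\langle\F,\nabla Z_V\rangle=-\langle\F,VB\rangle
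=V(x,B_\zeta(b)).$$
This means that $\nabla\F=d(x,B_\zeta(b))$. If $p$ existed, we would have
$\nabla(\F-dp)=0$. As $\bg$ has no invariants, Lemma 4(iii) would give $\F=dp$. But
$dp$ has at most a simple pole at $b$. $\Box$\\

{\bf Proposition 5.} {\sl Every symmetry $V$ is the dressing of a triple.}\\

{\em Proof.} We construct $\theta$, $U$, $Y$ and $c$ in turn.

1) The functions $Vs_j$ are annihilated by all $\p_i$, so they lie in $K_0$. Hence
$V$ preserves $K_0$ and $K$, and $\Lie_V$ acts on $\Omega$, commuting with all
$\nabla_i$. For $f\in\cA$, the commutator $[\Lie_V,f]$ is $F$-linear, so it is a
recursion operator. By Proposition 4,
$$[\Lie_V,f]=\theta(f)\in\cA.$$
Clearly $\theta$ is a derivation of $\cA$ equal to $V$ on $K_0$. Extend it to $\cA_K$
by $\theta t_i=0$. Then $\theta_V$ commutes with all $\p_i$, and
$$\Lie_V(f\F)=\theta_V(f)\F+f\,\Lie_V\F,\qquad f\in\cA_F.\eqno{(8)}$$

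2) Let $\eta\neq0$ be a scalar differential over $K_0$ with $\bg\eta\subset\Omega$.
Define $S\in\End\bg\otimes F(\Sigma)$ by $\Lie_V(x\eta)=(Sx)\eta$ for $x\in\bg$. By
(8), the equality $\Lie_V\nabla_i(x\eta)=\nabla_i\Lie_V(x\eta)$ reads
$$\p_iS-[\ad B_i,S]=-\ad(\theta_VB_i).$$
Let $-\ad U$ be the orthogonal projection of $S$ onto $\ad\bg$ with respect to the
trace form. This projection is $\bg$-equivariant, so
$$\p_iU-[B_i,U]=\theta_VB_i.\eqno{(9)}$$
By (8), another choice of $\eta$ adds a scalar matrix to $S$ and does not change $U$.
Given a point different from the $a_k$, we can choose $\eta$ so that $\bg\eta$
generates the module $\Omega$ near this point. Then $S$ is regular there. Thus
$U\in\bg\otimes\cA_F$.

3) Define $Y\in L$ by $\theta_V-Y=\hw^{-1}(\theta_V-U)\hw$. Equation (9) says that
$\theta_V-U$ commutes with $\p_i-B_i$. Hence $\theta_V-Y$ commutes with $\p_i-h_i$,
i.e., $\p_iY-[h_i,Y]=\theta h_i$. By Lemma 4(ii), $Y\in L_K$.

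4) The map $f\mapsto(\theta f)(b)$ on $\cA^0$ is $K_0$-linear and vanishes on
$(\cA^0)^2$. So it equals $\kappa f_\zeta(b)$ for some $\kappa\in K_0$. The value of
(9) at $b$ is
$$\p_iU(b)=\kappa\,B_{i,\zeta}(b).$$
Lemma 5 forces $\kappa=0$, which means that $\theta\in\Theta$. Then $c=U(b)$ lies in
$\bg\otimes K_0$ by Lemma 4(i). We have obtained a triple satisfying (2). $\Box$\\

Collecting these results, we arrive at the\\

{\bf Theorem.} {\sl Consider a ZS system (3) with an arbitrary simple group, an
arbitrary family of pointed curves, and $m\geq1$ commuting generators $h_i$, of which
$h_1$ is irregular.

(i) Dressing is an isomorphism from the Lie algebra of triples
$$(\theta,Y,c):\qquad\theta\in\Theta,\quad c\in\bg\otimes K_0,\quad Y\in L_K,\quad
\p Y/\p t_i-[h_i,Y]=\theta h_i,$$
onto the Lie algebra of all symmetries of the system.

(ii) Suppose, in addition, that the $h_i$ lie in a Cartan subalgebra $\bh$ of $L_\C$,
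and that all eigenvalues of $\ad h_1$ on $[\bh,L_\C]$ have poles. Then every symmetry
is, in a unique way, the sum of a field $V_\theta$ with $\theta\in\Theta$ and of the
dressing of a triple $(0,y,c)$ with $y\in\bh_{K_0}$, $c\in\bg\otimes K_0$. The algebra
of symmetries is}
$$\Theta\ltimes(\bh_{K_0}\oplus\bg\otimes K_0).$$

Here $\bh_{K_0}$ is the centralizer of $\bh$ in $L_{K_0}$.\\

{\em Proof.} Part (i) combines Propositions 1, 2 and 5. In (ii), the difference
$y=Y-\theta(z)Q$ satisfies $\p y/\p t_i=[h_i,y]$. Its $E$-component vanishes by Lemma
2(i). Since $E'$ is now the centralizer of $\bh$, we get $\p y/\p t_i=0$. $\Box$\\

After a linear change of times, part (ii) applies to every truncation of the hierarchy
of [1] that contains the flows with $l=1$ at all poles. This gives\\

{\bf Corollary 1.} {\sl For the hierarchy of [1] with $G=SL_n$, every symmetry is a
combination, with coefficients depending only on the poles, of the following: the
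dressed diagonal Laurent series (among them the flows of the hierarchy), the constant
gauge transformations, Dickey's motions of the poles, and the fields $V_{v\p_z}$ with}
$$v=1,\qquad v=z,\qquad v=(z-a_k)^{-l},\ l\geq1.$$

For the rest of the paper there are no parameters: $K_0=\C$.\\

{\bf Corollary 2.} {\sl Under the hypotheses of (ii), one flow determines the
hierarchy: the vertical fields which do not depend on $t$ and commute with $\p_1$ form
the algebra $\bh\oplus\bg$.}\\

{\em Proof.} Take $m=1$. By Proposition 1, a dressed field is independent of $t_1$
exactly when its triple is, i.e., when $\theta(z)\dot h=0$. But $\dot h\neq0$, since
the eigenvalues of $\ad h$ are not all constant. Hence $\theta=0$. $\Box$\\

We can now describe all equations of the string type, that is, all conditions of
invariance under a symmetry. Assume that $\g$ is holomorphic and that (1) holds at the
base point itself. A {\em solution} is a substitution of holomorphic germs in $t$ for
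the field variables which passes through the base point and satisfies (3). The
coefficients of a dressed field are $K$-linear combinations of holomorphic germs, so
they can be evaluated on a solution. The field {\em fixes} the solution if they all
vanish.

A solution is called {\em isomonodromic} if there is a $\bg$-valued meromorphic
differential $A(t)$ on $\Sigma$, with poles independent of $t$, such that
$d_\Sigma-A$ commutes with all $\p/\p t_i-B_i$. The singularities of $A$ may be of any
kind. A {\em Lax matrix} of a solution is a nonzero $\bg$-valued meromorphic function
on $\Sigma$, with poles independent of $t$, commuting with the same operators. In both
cases the coefficients are taken in $K$.\\

{\bf Corollary 3.} {\sl A solution is fixed by a symmetry with $\theta\neq0$ if and
only if it is isomonodromic. It is fixed by a nonzero symmetry with $\theta=0$ if and
only if it has a Lax matrix. Thus every reduction of a ZS system by a symmetry is
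isomonodromic or isospectral.}\\

{\em Proof.} By the Theorem, a symmetry is the dressing of a triple, in which $\theta$
is now a vector field on $\Sigma$. By (1) and (2), it fixes a solution exactly when, on
this solution,
$$\hw(\theta-Y)\hw^{-1}=\theta-U,\qquad U\in c+L^-_K.\eqno{(10)}$$
The operator (10) commutes with $\p/\p t_i-B_i$. If $\theta\neq0$, define $A$ by
$A(\theta)=U$. If $\theta=0$, then $U$ is a Lax matrix, since $U=0$ would imply $Y=0$
and $c=0$.

Conversely, given $A$, choose $\theta\neq0$ in $\Theta$ with enough zeros to have
$U=A(\theta)\in L^-_K$. Given a Lax matrix, put $\theta=0$ and multiply the matrix by a
nonzero element of $\cA$ to get $U\in L^-_K$. In both cases define $Y$ by (10). It is a
function of $t$ alone, and it satisfies (4). The dressing of $(\theta,Y,0)$ is a nonzero
symmetry fixing the solution. $\Box$\\

{\bf 5. Finite transformations.}\\

Consider two ZS systems with the same times, both with an irregular first generator.
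The objects of the second carry a tilde. An {\em equivalence} is an invertible local
holomorphic change of the field variables which takes every $\p_i$ to $\tilde\p_i$.
Each new variable may depend on $t$ and on finitely many old ones, and conversely. The
case $m=1$ is allowed.\\

{\bf Proposition 6.} {\sl If two systems are equivalent, then $\tilde\bg\cong\bg$, and
there is an isomorphism $\tilde\Sigma\cong\Sigma$ taking $\{\tilde a_k\}$ to $\{a_k\}$
and $\tilde b$ to $b$. After these identifications the equivalence has the form
$$\Ad\tilde{\hw}=T^{-1}\cdot\Ad\hw\cdot\Gamma.\eqno{(11)}$$
Here $T$ is an automorphism of $\bg$ with entries in $\cA_F$, and $T(b)$ is constant.
The factor $\Gamma=(\Gamma_k)$ consists of automorphisms of $\bg$ with entries in
$K((z_k))$, and}
$$\p\Gamma/\p t_i=\ad h_i\cdot\Gamma-\Gamma\cdot\ad\tilde h_i.$$

{\em Proof.} 1) The equivalence identifies $\tilde F$ with $F$ and $\tilde\Omega$ with
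$\Omega$, and hence the two rings of recursion operators. By Proposition 4,
$\tilde\cA=\cA$. This identifies the curves and the sets of poles. The map
$\tilde\Omega\to\Omega$ is an isomorphism of $\cA_F$-modules. It is therefore given by
an invertible matrix $T_1\in{\rm Hom}(\tilde\bg,\bg)\otimes F(\Sigma)$, and
$T_1\tilde\nabla_i=\nabla_iT_1$. In particular, $\dim\tilde\bg=\dim\bg$. Near any point
other than the $a_k$, the matrix $T_1$ is a scalar function times a matrix which is
regular and invertible there.

2) The bracket $\mu(x,y)=T_1[T_1^{-1}x,T_1^{-1}y]$ is a tensor on $\bg$ with
coefficients in $F(\Sigma)$, and $\p_i\mu=B_i\mu$. By Lemma 4(iii) it is invariant, and
so $\p_i\mu=0$. Invariance means that all $\ad x$ are derivations of $\mu$. Since $\mu$
is a simple Lie bracket, its derivations form a space of dimension $\dim\bg$, so there
are no others. Therefore $\mu(x,y)=[Cx,y]$ for a linear map $C$. By invariance, $C$
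commutes with $\ad\bg$ and is a nonzero scalar, with $\p_iC=0$.

Now $T=CT_1$ is an isomorphism of Lie algebras over $F(\Sigma)$, and
$T\tilde\nabla_i=\nabla_iT$. Thus $\tilde\bg$ and $\bg$ have the same type, and we
identify them. An automorphism of $\bg$ has determinant $\pm1$. Together with the last
sentence of step 1, this shows that $T$ is regular outside the $a_k$.

3) Define $\Gamma$ by (11). Then
$\p_i\Gamma=\ad h_i\cdot\Gamma-\Gamma\cdot\ad\tilde h_i$, and $\Gamma$ has coefficients
in $K$ by Lemma 4(ii).

4) Suppose that $\tilde b\neq b$. Since $\tilde B(\tilde b)=0$, a column $y\neq0$ of
$T(\tilde b)$ satisfies $\p y=[B(\tilde b),y]$. Enlarge the first system by the point
$a_{N+1}=\tilde b$, putting $\g=1$ and $h_i=0$ there. Condition (1) remains valid,
because $L^-$ acquires functions with arbitrary principal parts at the new point. The
new flows extend the old ones, with the same $B_i$, and $\p\sigma_{N+1}=B\sigma_{N+1}$.
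Hence $\p$ annihilates $\sigma_{N+1}(0)^{-1}y\,\sigma_{N+1}(0)$. This element depends
on the new field variables, contrary to Lemma 4(i).

So $\tilde b=b$. Then all $\p_iT(b)=0$, and $T(b)$ is constant. $\Box$\\

{\bf Remark.} Equation (11) is a Riemann-Hilbert factorization whose datum $\Gamma$
does not depend on the field variables. Diagonal matrices of powers of $z_k$ taken as
$\Gamma_k$ give the Schlesinger transformations of [3]. Thus the finite equivalences,
like the infinitesimal symmetries, all come from dressing.\\

{\bf References.}\\

1. Dickey, L.A.: Additional symmetries of the Zakharov-Shabat hierarchy, string
equation and isomonodromy. Preprint solv-int/9711003 (1997)\\

2. Dickey, L.A.: Why the general Zakharov-Shabat equations form a hierarchy. Comm.
Math. Phys. 163, 509-521 (1994)\\

3. (a) Jimbo, M., Miwa, T. and Ueno, K.: Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients, I. Physica 2D, 306-352
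(1981)\\
(b) Jimbo, M. and Miwa, T.: The same, II. Physica 2D, 407-448 (1981)\\

4. Orlov, A.Yu. and Shulman, E.I.: Additional symmetries for integrable equations and
conformal algebra representation. Lett. Math. Phys. 12, 171-179 (1986)\\

5. Aratyn, H., Gomes, J.F., Nissimov, E., Pacheva, S. and Zimerman, A.H.: Symmetry
flows, conservation laws and dressing approach to the integrable models. Preprint
nlin/0012042 (2000)\\

6. Terng, C.-L. and Uhlenbeck, K.: Tau functions and Virasoro actions for soliton
hierarchies. Preprint arXiv:1405.4043 (2014)\\

7. Feigin, B. and Frenkel, E.: Kac-Moody groups and integrability of soliton equations.
Invent. Math. 120, 379-408 (1995)\\

8. Ben-Zvi, D. and Frenkel, E.: (a) Spectral curves, opers and integrable systems.
Publ. Math. IH\'ES 94, 87-159 (2001)\\
(b) Geometric realization of the Segal-Sugawara construction. Preprint math/0301206
(2003)\\

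9. Krichever, I.: (a) Vector bundles and Lax equations on algebraic curves. Comm. Math.
Phys. 229, 229-269 (2002)\\
(b) Isomonodromy equations on algebraic curves, canonical transformations and Whitham
equations. Preprint hep-th/0112096 (2001)\\

10. Baran, H., Blaschke, P., Krasil'shchik, I.S. and Marvan, M.: On symmetries of the
Gibbons-Tsarev equation. Preprint arXiv:1811.08199 (2018)\\

11. Demskoi, D.K. and Sokolov, V.V.: On recursion operators for elliptic models.
Preprint nlin/0607071 (2006)\\

12. Igonin, S.: Coverings and fundamental algebras for partial differential equations.
Preprint nlin/0301042 (2003)\\

13. Drinfeld, V.G. and Sokolov, V.V.: Lie algebras and equations of Korteweg-de Vries
type. J. Soviet Math. 30, 1975-2036 (1985)

\end{document}
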